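\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cA}{{\cal A}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{\bf The maximum turnaround size of cosmic structures\\ of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A spherical structure of mass $M$ has the maximum turnaround radius $R_0=(3GM/\Lambda c^2)^{1/3}$. A non-spherical one can exceed this value in some directions, although the excess is known to average to zero at first order in static axisymmetric models. We prove that, in Newtonian gravity with a cosmological constant, the spherical result survives exactly as a bound on volume. For every distribution of positive mass $M$ and every choice of centre, the region in which a particle can turn around has volume at most $4\pi R_0^3/3$. No symmetry, stationarity or small parameter is assumed, and equality requires all the higher multipoles to vanish. The mean radius and the capacity of any star-shaped turnaround surface are likewise at most $R_0$. For a structure lying within a distance $R_s\leq 3R_0/5$ of its centre of mass, we find the optimal bounds on the maximum turnaround radius in each direction, attained by a ring and by a binary. We also bound the fractional loss of enclosed volume by an explicit function whose leading term, $\frac65(R_s/R_0)^4$, is optimal.
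\end{abstract}
\vskip .3cm

\noindent
{\bf keywords :} Large scale structures, cosmological constant, maximum turnaround radius, isoperimetric inequalities
\bigskip

\section{Introduction}\label{intro}

In the $\Lambda$CDM model the repulsion due to the cosmological constant grows with distance, whereas the attraction of a cluster decays. A structure can therefore pull matter back only from a limited neighbourhood. For a spherical structure of mass $M$ this neighbourhood ends at the {\it maximum turnaround radius} \cite{PT14}, also called the zero-gravity radius \cite{TCB}. This radius and the volume it encloses are
\begin{equation}
R_0\equiv R^{(0)}_{\rm TA,max}=\left(\frac{3GM}{\Lambda c^2}\right)^{1/3},\qquad
V_0\equiv\frac{4\pi}{3}R_0^3=\frac{M}{2\rho_\Lambda},
\label{R0}
\end{equation}
where $\rho_\Lambda=\Lambda c^2/8\pi G$. Since \eqref{R0} involves neither the epoch nor the formation history, it provides a local test of the cosmological model. Clusters and superclusters, however, are far from round, and one needs to know what is left of the bound without spherical symmetry.

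The work closest to ours is that of Bhattacharya and Tomaras \cite{BT}. They located the zero of the radial acceleration along each direction in three axisymmetric models, to leading order in the non-sphericity. The angular average of the shift $\delta R_{\rm TA,max}$ was zero in the two static models and negative in the Kerr-de Sitter spacetime. They conjectured that shape matters little also for general structures, and left its analytical treatment open.

Several other approaches exist. Giusti and Faraoni showed, using a quasi-local mass, that the spherical turnaround size is unchanged at first order in the deformation \cite{GF1}, and proposed a definition of the turnaround surface for large deformations \cite{GF2}. Zero-acceleration surfaces of binaries such as the Local Group were studied in \cite{EKZ,BCT}. Ostrowski and Delgado Gaspar \cite{ODG} obtained a maximum volume without symmetry assumptions, within the relativistic Zel'dovich approximation and for a different notion of turnaround, the vanishing of the averaged expansion. In $N$-body simulations the turnaround radius is found to be insensitive to shape \cite{Kork}. To our knowledge, no exact version of \eqref{R0} for the radial turnaround condition has been given for a general mass distribution.

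Here we obtain one. We keep the turnaround condition of \cite{BT} and work in the Newtonian limit, appropriate when $GM/c^2\ll R_0\ll\Lambda^{-1/2}$. In Section~\ref{volume} we show that the region where turnaround is possible never has volume larger than $V_0$, however the mass is arranged. In Section~\ref{surface} we show that the angular average of $\delta R_{\rm TA,max}$ is strictly negative, unless the exterior field is exactly spherical. In Section~\ref{compact} we determine how large the effect of shape can be for a centrally concentrated structure, which proves a quantitative form of the conjecture of \cite{BT}. Their three models are revisited in Section~\ref{models}, and we conclude in Section~\ref{conc}.

Mathematically, the volume bound is a sharp weak-type inequality. It is akin to Loomis' estimate for the Hilbert transform of point masses on a line \cite{Loomis}, and to the sharp weak estimates for Riesz potentials of Tang and Wang \cite{TW}. The latter concern the potential, whose kernel is positive, whereas the kernel of the radial force changes sign.

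From now on $c=G=1$ and $\Lambda=3H_0^2$. We write $\av{\cdot}$ for the average over the unit vector $\bn$, and $z_+=\max(z,0)$.

\section{Turnaround volume of an arbitrary structure in de Sitter}\label{volume}

Let the matter at a given instant be described by a positive measure $\mu$ of total mass $0<M<\infty$. It may contain smooth halos, sheets, filaments and point masses, and it need not be bounded or connected. A test particle obeys
\begin{equation}
\ddot\bx=\nabla U+H_0^2\,\bx,\qquad U(\bx)=\int\frac{d\mu(\by)}{|\bx-\by|}.
\end{equation}
The origin can be any point moving according to $\ddot{\bf X}=H_0^2{\bf X}$, for instance the centre of mass. Put $\bx=r\bn$, $\by=s\bn'$ and $\gamma=\bn\cdot\bn'$. If $L$ is the instantaneous angular momentum per unit mass, the radial equation reads
\begin{equation}
\ddot r=\frac{L^2}{r^3}+\frac{f(r)-m(\bx)}{r^2},\qquad f(r)\equiv H_0^2r^3,
\label{radial}
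\end{equation}
where
\begin{equation}
m(\bx)\equiv-r^2\partial_rU=\int k(\bx,\by)\,d\mu(\by),\qquad
k(\bx,\by)=\frac{r\,\bx\cdot(\bx-\by)}{|\bx-\by|^3}.
\label{m}
\end{equation}
We discard the origin and the points where $\int|\bx-\by|^{-2}d\mu$ diverges, which have zero volume. A particle that turns around has $\ddot r\leq0$. By \eqref{radial}, whatever its angular momentum, it must then lie in the {\it turnaround region}
\begin{equation}
\cA=\{\bx:\ m(\bx)\geq f(r)\}.
\label{A}
\end{equation}
The equation $m=f$ is the maximum turnaround condition of \cite{BT}. For a point mass at the origin, $m=M$ and $\cA$ is the ball of radius $R_0$. Our aim is to bound the volume of $\cA$ in general.

Note that the obvious application of Gauss' law does not do this. Let $\alpha(r)$ be the fraction of the sphere of radius $r$ that lies in $\cA$. Gauss' law fixes only the average of $m$ over that sphere, and $m$ can be negative. Even for $m\geq0$ it gives merely $\alpha\leq R_0^3/r^3$, whose volume integral diverges. We need a relation between different spheres, and we shall get it from a suitable majorant of $m$.

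Recall the Poisson kernel of the sphere, for $0\leq t<1$,
\begin{equation}
p_t(\gamma)=\frac{1-t^2}{(1-2t\gamma+t^2)^{3/2}}=\sum_{l\geq0}(2l+1)\,t^lP_l(\gamma),
\end{equation}
and let $(T_th)(\bn)$ be the average of $p_t(\bn\cdot\bn')h(\bn')$ over $\bn'$. The series shows that $T_t1=1$, $\av{T_th}=\av h$ and $T_t\,p_{t'}=p_{tt'}$. The closed form shows that $p_t\geq(1-t)/(1+t)^2$, so that
\begin{equation}
T_th\geq\frac{1-t}{4}\av h\qquad\text{whenever } h\geq0.
\label{harnack}
\end{equation}

Since $2\,\bx\cdot(\bx-\by)=|\bx-\by|^2+r^2-s^2$, we have
\begin{equation}
k=\frac{r}{2|\bx-\by|}+\frac{r\,(r^2-s^2)}{2|\bx-\by|^3}
\;\leq\;\tilde k\equiv\frac{r}{2|\bx-\by|}+\frac{r\,(r^2-s^2)_+}{2|\bx-\by|^3}.
\label{split}
\end{equation}
The second term of $\tilde k$ equals $\frac12p_{s/r}(\gamma)$ for $s<r$, and vanishes otherwise. The first term is also a superposition of Poisson kernels. Indeed, with $t=\lambda^2s/r$,
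$$
\frac{d}{d\lambda}\,\frac{\lambda}{(1-2t\gamma+t^2)^{1/2}}
=\frac{(1-2t\gamma+t^2)+2t\gamma-2t^2}{(1-2t\gamma+t^2)^{3/2}}=p_t(\gamma).
$$
We integrate this up to $\lambda=\min(1,r/s)$, where the square root equals $|\bx-\by|/\max(r,s)$, and get
\begin{equation}
\frac{r}{|\bx-\by|}=\int_0^{\min(1,\,r/s)}p_{\lambda^2s/r}(\gamma)\,d\lambda .
\end{equation}
Let $\kappa$ be the probability measure on $[0,1]$ which has half of its weight spread uniformly and the other half at $\lambda=1$. We have shown that
\begin{equation}
m(r\bn)\;\leq\;\tilde m_r(\bn)\equiv\int\tilde k\,d\mu
=\iint_{\lambda s<r}p_{\lambda^2s/r}(\bn\cdot\bn')\,d\kappa(\lambda)\,d\mu(\by).
\label{major}
\end{equation}
A mass at the origin is included, since $k=\tilde k=p_0=1$ for $s=0$.

The non-negative function $\tilde m_r$ has two useful properties. First, its average is
\begin{equation}
\av{\tilde m_r}=N(r)\equiv\mu(s<r)+\frac r2\int_{s\geq r}\frac{d\mu}{s}\;\leq\;M.
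\label{N}
\end{equation}
Second, for $r_1<r_2$ the operator $T_{r_1/r_2}$ turns $p_{\lambda^2s/r_1}$ into $p_{\lambda^2s/r_2}$. The domain of integration in \eqref{major} grows with $r$ and the integrand is positive, so
\begin{equation}
\tilde m_{r_2}\geq T_{r_1/r_2}\,\tilde m_{r_1}.
\label{super}
\end{equation}

As is familiar from potential theory, an inequality of this kind survives truncation from above. We truncate at the level of the cosmological repulsion, and define
\begin{equation}
h_r(\bn)=\min\{\tilde m_r(\bn),f(r)\},\qquad\Psi(r)=\av{h_r}.
\end{equation}
Clearly $0\leq\Psi\leq\min(f,N)$, and hence $f-\Psi\geq(f-M)_+$. Take $r_1<r_2$ and $t=r_1/r_2$. By \eqref{super} and $f(r_1)<f(r_2)$, we have $h_{r_2}\geq T_th_{r_1}$ in every direction. In the directions with $r_2\bn\in\cA$ we have moreover $h_{r_2}=f(r_2)$, and there \eqref{harnack} gives
$$
h_{r_2}-T_th_{r_1}=f(r_2)-f(r_1)+T_t\big(f(r_1)-h_{r_1}\big)
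\geq f(r_2)-f(r_1)+\frac{1-t}{4}\big(f(r_1)-M\big)_+ .
$$
Averaging over all directions, we find
\begin{equation}
\Psi(r_2)-\Psi(r_1)\geq\alpha(r_2)\left[f(r_2)-f(r_1)+\frac{r_2-r_1}{4r_2}\big(f(r_1)-M\big)_+\right].
\label{mono}
\end{equation}
Thus $\Psi$ is non-decreasing. It is therefore differentiable almost everywhere, and $\int_0^b\Psi'dr\leq\Psi(b)\leq N(b)$ for every $b$. Dividing \eqref{mono} by $r_2-r_1$ and letting $r_1\to r_2$ we obtain, for almost every $r$,
\begin{equation}
\Psi'(r)\geq3H_0^2r^2\alpha(r)\left[1+\frac1{12}\left(1-\frac{R_0^3}{r^3}\right)_+\right].
\label{dPsi}
\end{equation}
Integration over $r$ now yields our main result. {\it For every positive mass distribution and every choice of origin,}
\begin{equation}
\boxed{\;\Vol(\cA)+\frac1{12}\int_{\cA\cap\{r>R_0\}}\left(1-\frac{R_0^3}{r^3}\right)d^3x\;\leq\;V_0=\frac{M}{2\rho_\Lambda}\;}
\label{main}
\end{equation}
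A point mass at the origin saturates the bound.

The second term shows that any protrusion beyond $R_0$ reduces the total volume. Let $\chi V_0$ be the volume of the part of $\cA$ with $r>R_0$. The integrand in \eqref{main} increases with $r$, so the integral is smallest when this part is the shell $1<r^3/R_0^3<1+\chi$. Hence
\begin{equation}
1-\frac{\Vol(\cA)}{V_0}\;\geq\;\frac{\chi-\ln(1+\chi)}{12}.
\label{stab}
\end{equation}

Suppose next that $\Vol(\cA)=V_0$. Then $\chi=0$, so $\cA$ is the ball $r<R_0$ up to a set of zero volume. To see what this means for the source, we use
\begin{equation}
k=\sum_{l\geq0}(l+1)\left(\frac sr\right)^lP_l(\gamma)\quad(s<r),\qquad
k=-\sum_{l\geq1}l\left(\frac rs\right)^{l+1}P_l(\gamma)\quad(s>r).
\label{legendre}
\end{equation}
We restrict $r<R_0$ to the radii whose spheres carry no mass and have $\alpha(r)=1$, which is almost all of them. Since \eqref{split} gives $\av{|k|}\leq1$, we may average under the integral in \eqref{m}. We find $\mu(s<r)=\av m\geq f(r)$, and the limit $r\to R_0$ shows that all the mass lies in $s<R_0$. Also, $\av{|m-f|}=\av{m}-f\leq M-f\to0$. For any spherical harmonic $Y$ of degree $l\geq1$, \eqref{legendre} then gives
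$$
0=\lim_{r\to R_0}\av{mY}=\frac{l+1}{2l+1}\int\left(\frac{s}{R_0}\right)^lY(\bn')\,d\mu .
$$
Thus {\it $\Vol(\cA)=V_0$ is possible only if $U=M/r$ for all $r>R_0$.}

Finally, an actual structure is surrounded by other matter, and there are two simple ways to localise the result. Integrating \eqref{dPsi} only up to $r=b$ gives
\begin{equation}
\Vol\big(\cA\cap\{r<b\}\big)\leq\frac{1}{2\rho_\Lambda}\left[\mu(s<b)+\frac b2\int_{s\geq b}\frac{d\mu}{s}\right].
\label{local}
\end{equation}
Alternatively, let $\mu$ describe only the matter inside $r<b$, of mass $M_b$. Suppose that the rest of the Universe produces there, relative to the chosen centre, an inward radial acceleration of at most $\tau r$, with $\tau<H_0^2$. Turnaround then requires $m\geq(H_0^2-\tau)r^3$, and \eqref{main} with $H_0^2$ replaced by $H_0^2-\tau$ bounds the turnaround volume inside $r<b$ by
\begin{equation}
\frac{4\pi M_b}{3\,(H_0^2-\tau)}.
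\label{tide}
\end{equation}
For a homogeneous or spherically symmetric exterior we may take $\tau=0$.

\section{The mean radius of a turnaround surface}\label{surface}

We turn to the quantity computed in \cite{BT}, the angular average of the radius. Let $R(\bn)>0$ be a continuous function, and suppose that the surface $\Sigma=\{R(\bn)\bn\}$ lies in $\cA$. It may be a maximum turnaround surface, on which $m=f$, or a surface on which particles are actually turning around. We assume that the density is bounded near $\Sigma$, so that $U$ is continuously differentiable there. Matter may be present on both sides of $\Sigma$.

Let $K=\{r\bn:0\leq r\leq R(\bn)\}$ be the enclosed body, whose volume is $4\pi\av{R^3}/3$. It need not be contained in $\cA$. Between the members of a binary, for example, the radial force can point outwards. A separate argument is therefore required.

We use the following classical facts \cite{Landkof}. The body $K$ has an equilibrium measure $\sigma\geq0$, carried by $\Sigma$. Its potential $v(\by)=\int d\sigma(\bx)/|\bx-\by|$ equals $1$ in the interior of $K$ and is at most $1$ everywhere. Enlarging $K$ does not decrease $v$ at any point. The total charge $C=\int d\sigma$ is the capacity of $K$, which for a ball equals the radius. The Poincar\'e-Faber-Szeg\H{o} inequality \cite{PS} states that $\Vol(K)\leq4\pi C^3/3$.

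Consider, for $\lambda$ near $1$,
\begin{equation}
I(\lambda)\equiv\int U(\lambda\bx)\,d\sigma(\bx)=\frac1\lambda\int v(\by/\lambda)\,d\mu(\by),
\end{equation}
where the second form follows by exchanging the integrations. The function $v(\by/\lambda)$ is the equilibrium potential of the dilated body $\lambda K$, and $\lambda K$ grows with $\lambda$. Hence $\lambda I(\lambda)$ is non-decreasing, and $-I'(1)\leq I(1)$. From the first form, $-I'(1)=\int(m/r)\,d\sigma$. Since $m\geq f$ on $\Sigma$, we get
\begin{equation}
H_0^2\int r^2d\sigma\;\leq\;\int\frac mr\,d\sigma\;\leq\;\int v\,d\mu\;\leq\;M.
\label{chain}
\end{equation}
Now $d\omega\equiv d\sigma/r$ is a probability measure on $\Sigma$, because its total weight is $v(0)=1$. In terms of it, \eqref{chain} reads
\begin{equation}
\int_\Sigma r^3\,d\omega\;\leq\;R_0^3.
\label{sumrule}
\end{equation}
If the mass is supported strictly inside $\Sigma$, then $\lambda I(\lambda)=M$ near $\lambda=1$. If in addition $m=f$ on $\Sigma$, every step of \eqref{chain} is an equality. In that case \eqref{sumrule} becomes a sum rule: the spherical formula $M=H_0^2R^3$ holds exactly for any shape, provided $R^3$ is averaged with the weight $\omega$, which depends only on the surface and the centre.

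By H\"older's inequality, $C=\int r\,d\omega\leq(\int r^3d\omega)^{1/3}$. (This step is a special case of the moment inequalities of Clark and Laugesen \cite{CL}.) Combining it with \eqref{sumrule} and the Poincar\'e-Faber-Szeg\H{o} inequality, we conclude that {\it every such surface satisfies}
\begin{equation}
\boxed{\;\av{R}\;\leq\;\av{R^3}^{1/3}\;\leq\;C\;\leq\;R_0\;}
\label{mean}
\end{equation}

Suppose that $C=R_0$. Equality in H\"older's inequality forces $\sigma$ to be carried by the sphere $r=R_0$. Inside this sphere $v$ is harmonic and takes its maximum value at the origin, so it is constant. Expanding $v$ in spherical harmonics shows that $\sigma$ is uniform on the sphere, and hence $R(\bn)\equiv R_0$. Equality in \eqref{chain} then requires that there be no mass outside the sphere, and that $m=M$ on it. The function $r\partial_rU$ is harmonic outside the sphere, vanishes at infinity and equals $-M/R_0$ on the sphere. Therefore $U=M/r$ for $r>R_0$.

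Thus {\it $\av{\delta R_{\rm TA,max}}=\av R-R_0$ is strictly negative whenever the exterior field differs from that of a point mass at the centre.} The zero average found in \cite{BT} is a property of the first order alone.

\section{The case of a centrally concentrated structure}\label{compact}

Having fixed the sign of the effect, we now ask how large it can be. We take the origin at the centre of mass, and assume only that the matter lies in $s\leq R_s$, with
\begin{equation}
\eta\equiv R_s/R_0\leq3/5 .
\end{equation}

Fix $\bx$ with $r>R_s$. The kernel $k(\bx,\by)$ is harmonic in $\by$ for $s<r$, and so are $1$ and $\by$. We can therefore spread each mass element over the sphere $s=R_s$ with the Poisson kernel, without changing $m(\bx)$, $M$ or the centre of mass. On that sphere, with $u=R_s/r$, \eqref{split} gives
$$
k=\tfrac12(1-2u\gamma+u^2)^{-1/2}+\tfrac12(1-u^2)(1-2u\gamma+u^2)^{-3/2}.
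$$
This is a convex function of $\gamma\in[-1,1]$, and the mass-weighted mean of $\gamma$ is zero. The mean of $k$ thus lies between its value at $\gamma=0$ and the mean of its values at $\gamma=\pm1$,
\begin{equation}
\frac{1}{(1+u^2)^{3/2}}\;\leq\;\frac{m(\bx)}{M}\;\leq\;\frac{1+u^2}{(1-u^2)^2}.
\label{envelope}
\end{equation}
Define $R_\pm>R_s$ by
\begin{equation}
R_-^2=R_0^2-R_s^2,\qquad R_+\left(R_+^2-R_s^2\right)^2=R_0^3\left(R_+^2+R_s^2\right).
\label{Rpm}
\end{equation}
The root $R_+$ is unique, since the upper bound in \eqref{envelope} decreases with $r$ while $f$ increases. From \eqref{envelope} we have $m>f$ for $R_s<r<R_-$, and $m<f$ for $r>R_+$.

Each ray has just one crossing in between. To see this, put $t=s/r$ and $z=t\gamma$, so that $k=(1-z)(1-2z+t^2)^{-3/2}$. Then
\begin{equation}
r^4\,\partial_r\!\left(\frac{k}{r^3}\right)=-\frac{5z^2-(7+t^2)z+3}{(1-2z+t^2)^{5/2}}.
\end{equation}
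For $r\geq R_-\geq4R_0/5$ we have $t\leq3/4$. The discriminant $(7+t^2)^2-60$ of the numerator is then negative, and so $\partial_r(m/r^3)<0$. Consequently, {\it in $r>R_s$ there is a unique maximum turnaround surface $r=R(\bn)$. It is smooth, and}
\begin{equation}
\boxed{\;R_-\;\leq\;R(\bn)\;\leq\;R_+\;}
\label{pointwise}
\end{equation}
Both bounds are optimal for every allowed $\eta$. The lower one is attained on the axis of a uniform ring of radius $R_s$, and the upper one on the axis of two equal point masses a distance $2R_s$ apart. For small $\eta$, $R_-/R_0=1-\eta^2/2+{\cal O}(\eta^4)$ and $R_+/R_0=1+\eta^2+{\cal O}(\eta^4)$. In particular, $R_0$ is not an upper bound direction by direction.

The enclosed volume varies much less than this. For the derivation we measure lengths in units of $R_0$ and masses in units of $M$. By \eqref{legendre},
\begin{equation}
m(r\bn)=1+\sum_{l\geq2}\frac{(l+1)\,q_l(\bn)}{r^l},\qquad
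q_l(\bn)\equiv\frac1M\int\left(\frac s{R_0}\right)^lP_l(\bn\cdot\bn')\,d\mu ,
\label{multi}
\end{equation}
and the surface is determined by $R^3=m(R\bn)$. We have $\av{q_l}=0$ and $|q_l|\leq\eta^l$. Minkowski's inequality, together with $\av{P_l^2}=1/(2l+1)$, gives $\av{q_l^2}^{1/2}\leq\eta^l/\sqrt5$ for $l\geq2$. Introduce
$$
F(\bn)=\sum_{l\geq2}\frac{(l+1)|q_l|}{R_-^l},\qquad
W(\bn)=\sum_{l\geq2}\frac{l(l+1)|q_l|}{R_-^l},\qquad
\zeta=\frac{\eta}{\sqrt{1-\eta^2}} .
$$
For $r\geq R_-$ we have $|m-1|\leq F$ and $|\partial m/\partial(r^3)|\leq W/(3R_-^3)$. The first estimate gives $|R^3-1|\leq F$. The second, applied between $r=1$ and $r=R$, then gives
$$
\left|R^3-m(\bn)\right|=\left|m(R\bn)-m(\bn)\right|\leq\frac{FW}{3R_-^3}.
$$
Now $\av{m(\bn)}=1$, while Minkowski's inequality and summation of the series yield
$$
\av{F^2}^{1/2}\leq\frac{\zeta^2(3-2\zeta)}{\sqrt5\,(1-\zeta)^2},\qquad
\av{W^2}^{1/2}\leq\frac{2\zeta^2(3-3\zeta+\zeta^2)}{\sqrt5\,(1-\zeta)^3}.
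$$
Using the Cauchy-Schwarz inequality and \eqref{mean}, and restoring the units, we obtain {\it for every shape}
\begin{equation}
\boxed{\;0\;\leq\;1-\frac{\av{R^3}}{R_0^3}\;\leq\;
\frac{2\,\zeta^4\,(3-2\zeta)(3-3\zeta+\zeta^2)}{15\,(1-\eta^2)^{3/2}\,(1-\zeta)^5}=\frac65\,\eta^4+{\cal O}(\eta^5)\;}
\label{deficit}
\end{equation}

The leading term for a given structure is also easy to find. Write $q_l=\eta^l\hat q_l$, with $|\hat q_l|\leq1$. The equation $R^3=m(R\bn)$ is analytic near $R=1$, $\eta=0$, with bounds independent of the $\hat q_l$. By the implicit function theorem its solution is a power series in $\eta$, with remainders that are uniform in the shape and in the direction. Solving order by order, we get
\begin{equation}
\frac{\delta R_{\rm TA,max}(\bn)}{R_0}=q_2+\frac43\,q_3+\frac53\,q_4-3q_2^2+{\cal O}(\eta^5).
\label{series}
\end{equation}
The fifth-order term is a combination of $q_5$ and $q_2q_3$, both odd under $\bn\to-\bn$. In terms of the quadrupole tensor $Q_{ij}=\int(3y_iy_j-s^2\delta_{ij})\,d\mu$ we have $\av{q_2^2}=Q_{ij}Q_{ij}/(30M^2R_0^4)$. Hence
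\begin{equation}
\av{\frac{\delta R_{\rm TA,max}}{R_0}}=-3\av{q_2^2}+{\cal O}(\eta^6)=-\frac{Q_{ij}Q_{ij}}{10M^2R_0^4}+{\cal O}(\eta^6),
\label{second}
\end{equation}
and similarly $\av{R^3}/R_0^3=1-6\av{q_2^2}+{\cal O}(\eta^6)$. The equal-mass binary has $\av{q_2^2}=\eta^4/5$, so the coefficient $6/5$ in \eqref{deficit} cannot be lowered.

As an illustration take $\eta=1/5$, which corresponds to a mean density $250\rho_\Lambda$ inside $R_s$, comparable to that of a virialised cluster. Whatever the shape, \eqref{pointwise} gives $0.979<R(\bn)/R_0<1.04$, and \eqref{deficit} shows that the enclosed volume falls short of $V_0$ by less than $0.5\%$.

\section{The axisymmetric models revisited}\label{models}

Let us compare these formulae with the three models of \cite{BT}. A homogeneous oblate spheroid with semi-major axis $R_s$ and eccentricity $\epsilon$ has $q_2=-\frac15\epsilon^2\eta^2P_2(\cos\theta)$. The first term of \eqref{series} is then the shift found there, while \eqref{second} supplies its first non-vanishing average,
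\begin{equation}
\av{\frac{\delta R_{\rm TA,max}}{R_0}}=-\frac{3}{125}\,\epsilon^4\left(\frac{R_s}{R_0}\right)^4+{\cal O}(\eta^6).
\end{equation}
In the second model the weak-field form of $g_{tt}$ corresponds to $q_2=-\tilde\epsilon\,(M/R_0)^2P_2(\cos\theta)$, where $\tilde\epsilon$ is the deformation parameter of the metric. The first term of \eqref{series} again agrees with \cite{BT}.

The third model is the Kerr-de Sitter spacetime with rotation parameter $a$. Its average shift was found to be $-a^2/3R_0^2$, which is linear in the quadrupole moment and seems at odds with \eqref{second}. In Boyer-Lindquist coordinates $(t,\bar r,\bar\theta,\phi)$, the metric used in \cite{BT} has exactly
\begin{equation}
-g_{tt}=1-\frac{2M\bar r}{\bar r^2+a^2\cos^2\bar\theta}-H_0^2\left(\bar r^2+a^2\sin^2\bar\theta\right).
\end{equation}
Define $x_1+ix_2=\sqrt{\bar r^2+a^2}\,\sin\bar\theta\,e^{i\phi}$ and $x_3=\bar r\cos\bar\theta$, which become Cartesian coordinates as $M,H_0\to0$. Then $r^2=|\bx|^2=\bar r^2+a^2\sin^2\bar\theta$, and
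\begin{equation}
-g_{tt}=1-2U-H_0^2r^2,\qquad U={\rm Re}\,\frac{M}{\sqrt{x_1^2+x_2^2+(x_3-ia)^2}} .
\end{equation}
The force on a particle at rest is proportional to the gradient of $g_{tt}$, and the condition $\partial_rg_{tt}=0$ is precisely $m=f$. For $r>|a|$, $m$ has the form \eqref{multi} with $q_l={\rm Re}\,(ia/R_0)^l\,P_l(\cos\theta)$. The expansion \eqref{series} and its average used only the size and the angular dependence of the $q_l$, so they apply with $\eta=|a|/R_0$. They give
\begin{equation}
\frac{\delta R_{\rm TA,max}}{R_0}=-\frac{a^2}{R_0^2}P_2(\cos\theta)+{\cal O}(\eta^4),\qquad
\av{\frac{\delta R_{\rm TA,max}}{R_0}}=-\frac35\,\frac{a^4}{R_0^4}+{\cal O}(\eta^6).
\end{equation}
Since $\bar r\simeq r-a^2\sin^2\theta/2r$, the same surface has $\bar r/R_0-1\simeq-(a/R_0)^2\cos^2\theta$. This is the result of \cite{BT}, apart from their corrections of order $a^2H_0^2$. The average $-a^2/3R_0^2$ therefore comes from the spheroidal character of the coordinate $\bar r$. In terms of the distance $r$, and to the accuracy of the weak-field limit, the rotating structure follows the same pattern as the static ones.

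\section{Conclusions}\label{conc}

We have shown that the maximum turnaround radius of the spherical model is the equality case of an inequality valid for all shapes. In Newtonian gravity with a cosmological constant, a mass $M$ cannot make the radial acceleration point inwards over a volume larger than $M/2\rho_\Lambda$, see \eqref{main}. Nor can it produce a star-shaped turnaround surface whose mean radius, volume radius or capacity exceeds $R_0$, see \eqref{mean}. Both statements hold at each instant, so they cover rotating and merging systems, as well as superclusters whose extent is comparable to $R_0$.

For centrally concentrated structures, \eqref{pointwise} and \eqref{deficit} establish the insensitivity to shape anticipated in \cite{BT}. The effect is at most of order $(R_s/R_0)^2$ in any one direction, and at most of order $(R_s/R_0)^4$ in the enclosed volume.

This bears on the use of turnaround as a test of $\Lambda$CDM. A turnaround radius somewhat above $R_0$, measured along a single filament, can be due to shape. An excess in the angular mean or in the volume cannot. Here $M$ must include all the mass that contributes to the field, and external matter has to be accounted for through \eqref{local} or \eqref{tide}.

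Our inequalities are exact in the shape, but they are Newtonian. An extension to general strong fields would first need an invariant replacement for the radial direction, as the Kerr-de Sitter example shows, and we have not attempted it here.

\begin{thebibliography}{99}

\bibitem{PT14} V.~Pavlidou and T.~N.~Tomaras, {\it Where the world stands still: turnaround as a strong test of $\Lambda$CDM cosmology}, JCAP {\bf 09} (2014) 020.

\bibitem{TCB} P.~Teerikorpi, A.~D.~Chernin and Yu.~V.~Baryshev, {\it The quiescent Hubble flow, local dark energy tests, and pairwise velocity dispersion in a $\Omega=1$ universe}, arXiv:astro-ph/0506683.

\bibitem{BT} S.~Bhattacharya and T.~N.~Tomaras, {\it The maximum turnaround radius of non-spherical cosmic structures}, arXiv:1911.06228.

\bibitem{GF1} A.~Giusti and V.~Faraoni, {\it Turnaround size of non-spherical structures}, arXiv:1905.04263.

\bibitem{GF2} A.~Giusti and V.~Faraoni, {\it Turnaround physics beyond spherical symmetry}, Phys.\ Rev.\ D {\bf 103} (2021) 044049, arXiv:1911.05130.

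\bibitem{EKZ} M.~Eingorn, A.~Kudinova and A.~Zhuk, {\it Dynamics of astrophysical objects against the cosmological background}, arXiv:1211.4045.

\bibitem{BCT} D.~Benisty, M.~Chaichian and A.~Tureanu, {\it Galaxy groups in the presence of cosmological constant: increasing the masses of groups}, arXiv:2405.14944.

\bibitem{ODG} J.~J.~Ostrowski and I.~Delgado Gaspar, {\it On the maximum volume of collapsing structures}, JCAP {\bf 04} (2022) 059, arXiv:2112.05245.

\bibitem{Kork} G.~Korkidis, V.~Pavlidou, K.~Tassis, E.~Ntormousi, T.~N.~Tomaras and K.~Kovlakas, {\it Turnaround radius of galaxy clusters in $N$-body simulations}, Astron.\ Astrophys.\ {\bf 639} (2020) A122.

\bibitem{Loomis} L.~H.~Loomis, {\it A note on the Hilbert transform}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 52} (1946) 1082.

\bibitem{TW} H.~Tang and Y.~Wang, {\it Sharp weak estimates for Riesz potentials: maximizers and stability}, arXiv:2608.31043.

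\bibitem{Landkof} N.~S.~Landkof, {\it Foundations of Modern Potential Theory}, Springer (1972).

\bibitem{PS} G.~P\'olya and G.~Szeg\H{o}, {\it Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press (1951).

\bibitem{CL} C.~Clark and R.~S.~Laugesen, {\it Balls minimize moments of logarithmic and Newtonian equilibrium measures}, arXiv preprint (2024).

\end{thebibliography}

\end{document}
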